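\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem~\ref{thm-main}}
\newtheorem*{Claim}{Claim}
\newtheorem{NClaim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\tyc}{\mathsf{TYC}}
\newcommand{\alt}{\mathsf{ALT}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\bsig}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leT}{\leq_{\mathrm T}}

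\title[Reverse mathematics and products of compact spaces]{Reverse mathematics, products of compact spaces, and Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of two compact spaces is compact. For countable second-countable spaces, Dorais showed that this case of Tychonoff's theorem is provable in $\aca$ but not in $\rca$. We show that it is equivalent to none of the five standard systems of reverse mathematics. It lies strictly between Ramsey's theorem for pairs and the stable ascending/descending sequence principle, it is incomparable with $\wkl$, and it does not follow from the chain/antichain principle. It is equivalent to a weak form of K\"onig's lemma, and to the statement that disjoint compact sets of rationals are at positive distance. The theorem for arbitrary finite products has exactly the $\Pi^1_1$ consequences of $\Sigma^0_3$ bounding.
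\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{compact} if each of its open covers has a finite subcover. Two of the first facts that one proves about this notion are the following.
\begin{itemize}
\item The product of two compact spaces is compact.
\item Two disjoint compact subsets of a metric space are at positive distance.
\end{itemize}
The usual proof that $X\times Y$ is compact calls an open set $U\subseteq X$ good if finitely many members of the given cover suffice for $U\times Y$, and then covers $X$ by the good sets. Even for countable spaces, one cannot in general list the good sets effectively. We ask which set existence axioms the theorem really needs.

The setting is the theory of countable second-countable spaces in second-order arithmetic, developed by Dorais~\cite{Dor}. Write $\tyc$ for the statement that the product of two compact countable second-countable spaces is compact, and $\tyc_{<\infty}$ for the same statement about arbitrary finite sequences of spaces. Dorais established the following bounds.

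\begin{Theorem}[{\cite[Section 8]{Dor}}]
$\tyc$ is provable in $\aca$ and is not provable in $\rca$.
\end{Theorem}

He also showed that $\rca$ suffices if the spaces come with sets that decide which finite families of basic open sets are covers, and he pointed out that proofs by way of accumulation points cannot work below $\aca$. This leaves open the strength of $\tyc$, and in particular whether it is equivalent to $\aca$. To our knowledge, neither bound has been improved since. Later work in this framework treats the compactness of complete linear orders~\cite{Sha}, regular spaces~\cite{Gen}, and the Ginsburg--Sands theorem, whose restriction to $T_1$ spaces lies strictly between $\aca$ and Ramsey's theorem for pairs~\cite{BDDSV}.

The Ginsburg--Sands theorem asks for an infinite subspace of a simple kind, so it has the form of a Ramsey theorem. Tychonoff's theorem does not. Nevertheless, we find that it follows from Ramsey's theorem for pairs, and we identify its combinatorial content. Let a \emph{tree} be a set of finite increasing sequences $0=t_0<t_1<\dots<t_l$ that is closed under nonempty initial segments. The \emph{alternating bound principle} asks for a bound on every other level of such a tree.
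\begin{quote}
$\alt$: For every infinite tree $T$ there are $g\colon\Nb\to\Nb$ and $i<2$ such that infinitely many $(t_0,\dots,t_l)\in T$ satisfy $t_{j+1}\leq g(t_j)$ for all $j<l$ with $j\equiv i\pmod 2$.
\end{quote}
The other principles in our main theorem are standard and are recalled in Section~\ref{sec-background}.

\begin{MainTheorem}
The following are equivalent over $\rca$.
\begin{enumerate}[(i)]
\item $\tyc$.
\item If $X,Y\subseteq\Qb$ are compact, then $X\times Y$ is compact.
\item If $X,Y\subseteq\Qb$ are compact and disjoint, then they are at positive distance.
\item $\alt$.
\end{enumerate}
Over $\rca$, these statements are strictly weaker than $\rt^2_2$, strictly stronger than $\sads$, incomparable with $\wkl$, and not implied by $\cac$. Moreover, $\rca+\tyc_{<\infty}$ and $\rca+\bsig3$ prove the same $\Pi^1_1$ sentences.
\end{MainTheorem}

The table records where the individual bounds are proved. The base theory is $\rca$ throughout.

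\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $\tyc$ & $\tyc_{<\infty}$\\
\hline
follows from & $\rt^2_2$ (Thm~\ref{thm-RT}) & $\rt^2_{<\infty}$ (Thm~\ref{thm-RT})\\
\hline
implies & $\sads$ (Thm~\ref{thm-SADS}) & $\bsig3$ (Thm~\ref{thm-BS3})\\
\hline
does not follow from & $\cac$ (Thm~\ref{thm-models}) & $\cac$ (Thm~\ref{thm-models})\\
\hline
does not imply & $\dnr$ (Thm~\ref{thm-models}) & $\dnr$ (Thm~\ref{thm-models})\\
\hline
\end{tabular}
\end{center}

To separate $\tyc$ from $\cac$, we build a computable tree from the true stages of an enumeration of $0'$. Along each path, the wait for the next true stage is assigned to an even level or to an odd level, and the assignment ranges over a $\Pi^0_1$ class relative to $0'$. A bound for one parity therefore either bounds almost all of the waits, or reveals infinitely many places where the assignment takes the other value. Both outcomes have computational consequences, and we show that solutions to $\cac$ can avoid both at once.

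Section~\ref{sec-background} fixes the definitions. In Section~\ref{sec-forward} we prove Tychonoff's theorem from Ramsey's theorem and from $\alt$. Section~\ref{sec-reversals} contains the reversals. In Section~\ref{sec-separations} we construct the separating models and assemble Theorem~\ref{thm-main}.

\section{Background}\label{sec-background}

\subsection{Reverse mathematics}

We refer to~\cite{Sim} for the systems $\rca$, $\wkl$, and $\aca$. The bounding scheme $\bsig n$ consists of the statements
\[
(\forall i<r)\exists x\,\varphi(i,x)\rightarrow\exists m(\forall i<r)(\exists x\leq m)\varphi(i,x),
\]
where $\varphi$ is $\Sigma^0_n$ and may have parameters. It is equivalent to the same scheme for $\Pi^0_{n-1}$ formulas. Recall that $\rca$ proves $\bsig1$, $\Pi^0_1$ induction, and the $\Pi^0_1$ least number principle, and that it allows definitions by primitive recursion and by searches that always terminate. We consider the following principles.
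\begin{itemize}
\item $\rt^2_r$: every coloring $c\colon[\Nb]^2\to r$ has an infinite homogeneous set. We write $c(m,n)$ only when $m<n$, and $\rt^2_{<\infty}$ denotes $\forall r\,\rt^2_r$. The restriction of $\rt^2_2$ to colorings for which every $\lim_n c(m,n)$ exists is $\srt^2_2$.
\item $\cac$: every infinite partial order has an infinite chain or an infinite antichain.
\item $\ads$: every infinite linear order has an infinite ascending or descending sequence. The restriction to orders in which each element has finitely many predecessors or finitely many successors is $\sads$.
\item $\dnr$: for every set $Z$ there is a function $d$ that is \emph{diagonally non-computable} (\emph{DNC}) relative to $Z$, meaning that $d(e)\neq\Phi^Z_e(e)$ whenever the latter is defined.
\end{itemize}

We use the following known results.

\begin{Theorem}\label{thm-known}\leavevmode
\begin{enumerate}[(i)]
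\item $\rca$ proves $\rt^2_2\to\cac\to\ads\to\sads$ \textup{\cite{HS}} and $\sads\to\bsig2$ \textup{\cite{CLY}}.
\item Each of $\wkl$ and $\rca+\srt^2_2$ proves $\dnr$ \textup{(see \cite{HJKLS})}.
\item $\wkl$ is $\Pi^1_1$-conservative over $\rca$, and so does not prove $\bsig2$ \textup{(Harrington; see \cite[Section IX.2]{Sim})}.
\item $\rca+\rt^2_{<\infty}$ is $\Pi^1_1$-conservative over $\rca+\bsig3$ \textup{\cite{SY}}.
\end{enumerate}
\end{Theorem}

\subsection{Compact spaces in second-order arithmetic}

\begin{Definition}[$\rca$; \cite{Dor}]
A \emph{countable second-countable space}, or simply a \emph{space}, consists of a set $X\subseteq\Nb$, a sequence $(U_a)_{a\in I}$ of subsets of $X$ with union $X$, and a function $k\colon X\times I\times I\to I$ such that $x\in U_{k(x,a,b)}\subseteq U_a\cap U_b$ whenever $x\in U_a\cap U_b$. The sets $U_a$ are the \emph{basic open sets}.

A \emph{cover} is a family of basic open sets with union $X$, given by a $\Sigma^0_1$-definable collection of indices. The space is \emph{compact} if every cover has a finite subcover.
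\end{Definition}

The base of a subspace consists of the traces of the basic open sets. The base of a finite product $\prod_{i<r}X_i$ consists of the \emph{boxes} $\prod_{i<r}V_i$, with each $V_i$ basic open in $X_i$. The base of $\Qb$ consists of the bounded open intervals with rational endpoints, and subsets of $\Qb$ are regarded as subspaces. Sets $X,Y\subseteq\Qb$ are \emph{at positive distance} if there is a rational $\delta>0$ such that $|x-y|\geq\delta$ for all $x\in X$ and $y\in Y$.

Two consequences of $\bsig1$ are used without comment. A cover with a cofinite member has a finite subcover. If a cover is listed by a function, then each finite subfamily is contained in a finite initial part of the list.

\subsection{Trees and gaps}

Trees are always trees of increasing sequences, as in the introduction. This is no restriction, because replacing $\sigma\in\Nb^{<\Nb}$ by the sequence of sums $\sum_{u<j}(\sigma(u)+1)$ for $j\leq|\sigma|$ turns any subtree of $\Nb^{<\Nb}$ into a tree of this kind. A set of such sequences is infinite if and only if their last entries are unbounded.

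\begin{Definition}[$\rca$]
Let $\tau=(t_0,\dots,t_l)$, where $0=t_0<\dots<t_l$. For $j<l$, \emph{gap $j$} of $\tau$ is the interval $[t_j,t_{j+1})$ of natural numbers. For $i<2$, let $A_i(\tau)$ be the union of the gaps $j$ with $j\equiv i$. We say that $\tau$ is \emph{$(g,i)$-bounded} if $t_{j+1}\leq g(t_j)$ for every $j<l$ with $j\equiv i$. A function $g$ is an \emph{alternating bound} for a tree $T$ if, for some $i<2$, infinitely many members of $T$ are $(g,i)$-bounded.
\end{Definition}

Here and below, congruences are modulo $2$. Thus $\alt$ says that every infinite tree has an alternating bound. Increasing the values of an alternating bound gives another one.

\section{Tychonoff's theorem in second-order arithmetic}\label{sec-forward}

We first put a failure of compactness in a product into a convenient form.

\begin{Lemma}[$\rca$]\label{lem-normal}
Let $(X_i)_{i<r}$ be spaces whose product is not compact. There are a sequence $(z^n)_{n\in\Nb}$ of points of the product and a function giving indices of basic open sets $N_i(m,x)\subseteq X_i$, for $i<r$, $x\in X_i$, and $m\geq x$, such that the following hold, where
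\[
O_i(m)=\bigcup\{N_i(m,x):x\in X_i,\ x\leq m\}.
\]
\begin{enumerate}[(a)]
\item If $x\in X_i$ and $x\leq m\leq m'$, then $x\in N_i(m',x)\subseteq N_i(m,x)$.
\item If $m<x$ and $x\in O_i(m)$, then $N_i(x,x)\subseteq O_i(m)$.
\item If $m\leq n$, then $z^n_i\notin O_i(m)$ for some $i<r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let the boxes $W_e=\prod_{i<r}W_{e,i}$, for $e\in\Nb$, list a cover with no finite subcover. Let $e_m$ be least such that $W_0,\dots,W_{e_m}$ cover the finitely many points all of whose coordinates are at most $m$. The sequence $(e_m)_{m\in\Nb}$ is nondecreasing. Let $z^n$ be the least point outside $W_0\cup\dots\cup W_{e_n}$.

We define $N_i(m,x)$ by recursion on $m$. Among the sets $W_{e,i}$ with $e\leq e_m$ and the sets $N_i(m',x')$ with $x'\leq m'<m$, list those that contain $x$. Start with the first basic open set containing $x$, and apply the function $k$ of $X_i$ once for each set on the list. By $\Pi^0_1$ induction along the list, the result is a basic neighborhood of $x$ contained in all of the listed sets. This is $N_i(m,x)$. Items (a) and (b) are immediate.

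For (c), suppose that $z_i\in O_i(m)$ for every $i<r$. Let $p_i\leq m$ be the least point of $X_i$ with $z_i\in N_i(m,p_i)$. The point $(p_i)_{i<r}$ lies in some $W_e$ with $e\leq e_m$. Then $N_i(m,p_i)\subseteq W_{e,i}$ for each $i$, so $z\in W_e$. Hence $z\neq z^n$ for all $n\geq m$.
\end{proof}

\begin{Theorem}[$\rca$]\label{thm-RT}
$\rt^2_2$ implies $\tyc$, and $\rt^2_{<\infty}$ implies $\tyc_{<\infty}$.
\end{Theorem}

\begin{proof}
Suppose that $\prod_{i<r}X_i$ is not compact, and apply Lemma~\ref{lem-normal}. Let $c(m,n)$ be the least $i$ with $z^n_i\notin O_i(m)$, and let $H$ be an infinite homogeneous set for $c$, of color $i$. The sets $N_i(m,x)$ with $m\in H$ cover $X_i$. Those with $m\leq a$ all miss $z^n_i$ when $n\in H$ and $n>a$. Thus $X_i$ is not compact.
\end{proof}

Since $\rt^2_2$ does not imply $\aca$~\cite{SS}, it already follows that $\tyc$ does not. To get by with less than a homogeneous set, we use item (b). When a point enters $O_i(t)$ after being outside $O_i(t-1)$, the number $t$ is itself a point of $X_i$, and it avoids every earlier $O_i(m)$ that the given point avoids. We can therefore record just these numbers $t$, and their sequences form a tree that exists in $\rca$.

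\begin{Theorem}[$\rca$]\label{thm-ALTtoTYC}
$\alt$ implies $\tyc$.
\end{Theorem}

\begin{proof}
Suppose for a contradiction that $X_0$ and $X_1$ are compact and that $X_0\times X_1$ is not. By renaming points, assume that $0\notin X_0\cup X_1$. Apply Lemma~\ref{lem-normal}, and note that $O_0(0)=O_1(0)=\emptyset$. Let $T$ be the set of increasing sequences $\tau=(t_0,\dots,t_l)$ with $t_0=0$ such that, whenever $1\leq j\leq l$, $i<2$, and $j\equiv i$,
\begin{equation}\label{eq-tree}
t_j\in X_i\quad\text{and}\quad t_j\notin O_i(m)\text{ for all }m\in A_{1-i}(\tau)\cap[0,t_j).
\end{equation}
This set exists by $\Delta^0_1$ comprehension, and it is a tree.

\begin{Claim}
$T$ is infinite.
\end{Claim}

\begin{proof}[Proof of claim]
Fix $a$. For each $i<2$, the sets $N_i(m,x)$ with $m\geq a$ cover $X_i$. By compactness there is a $b\geq a$ such that $X_i=\bigcup_{a\leq m\leq b}O_i(m)$ for both $i$. Let $z=z^b$. Put $t_0=0$, and for as long as possible let $t_{j+1}$ be the least $m\in(t_j,b]$ with $z_i\in O_i(m)$, where $i\equiv j+1$. Let $\tau=(t_0,\dots,t_l)$ be the resulting sequence, and write $t_{l+1}=b+1$. Then
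\begin{equation}\label{eq-out}
z_i\notin O_i(m)\quad\text{whenever } j\leq l,\ j\equiv 1-i,\text{ and }t_j\leq m<t_{j+1}.
\end{equation}
For $m>t_j$ this holds by the choice of $t_{j+1}$. For $m=t_0$ it holds because $O_i(0)=\emptyset$. For $m=t_j$ with $j\geq1$ it follows from (c), because $z_{1-i}\in O_{1-i}(t_j)$.

Let $1\leq j\leq l$ and $i\equiv j$. We have $z_i\in O_i(t_j)$, whereas $z_i\notin O_i(t_j-1)$ by~\eqref{eq-out}. By (a), this is possible only if $t_j\in X_i$ and $z_i\in N_i(t_j,t_j)$. By (b), it follows that $t_j\notin O_i(m)$ for every $m<t_j$ with $z_i\notin O_i(m)$. Together with~\eqref{eq-out}, this gives~\eqref{eq-tree}. So $\tau\in T$.

Finally, $t_l>a$. Otherwise~\eqref{eq-out} with $j=l$ would give an $i$ such that $z_i\notin O_i(m)$ for all $m\in[a,b]$, contrary to the choice of $b$.
\end{proof}

By $\alt$, there are $g$ and $i$ such that infinitely many members of $T$ are $(g,i)$-bounded. We may assume that $g$ is nondecreasing and that $g(x)\geq x$ for all $x$. The sets $N_i(g(x),x)$, for $x\in X_i$, cover $X_i$. By compactness, there is an $a$ such that those with $x\leq a$ already do.

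Choose a $(g,i)$-bounded $\tau=(t_0,\dots,t_l)\in T$ with $t_l>g(g(a))$, and let $j\in\{l-1,l\}$ satisfy $j\equiv i$. In either case $t_l\leq g(t_j)$, so $t_j>g(a)\geq a$. In particular $j\geq1$ and $t_j\in X_i$.

Let $x\in X_i$ with $x\leq a$. Then $x$ lies in gap $j'$ of $\tau$ for some $j'<j$. If $j'\equiv1-i$, put $m=x$. If $j'\equiv i$, then $j'\leq j-2$, and we put $m=t_{j'+1}$, so that $m\leq g(t_{j'})\leq g(x)$. In both cases $x\leq m\leq g(x)$ and $m\in A_{1-i}(\tau)\cap[0,t_j)$. By~\eqref{eq-tree} and (a),
\[
t_j\notin O_i(m)\supseteq N_i(m,x)\supseteq N_i(g(x),x).
\]
This holds for every $x\in X_i$ with $x\leq a$, which contradicts the choice of $a$.
\end{proof}

\section{The reversals}\label{sec-reversals}

To recover $\alt$, we read the even gaps and the odd gaps of a sequence as the digits of two rational numbers.

\begin{Theorem}[$\rca$]\label{thm-DistToALT}
If any two disjoint compact subsets of $\Qb$ are at positive distance, then $\alt$ holds.
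\end{Theorem}

\begin{proof}
Let $T$ be an infinite tree. For finite $F\subseteq\Nb$ let $q(F)=\sum_{m\in F}4^{-m}$, and for $i<2$ let
\[
X_i=\{q(A_i(\tau)):\tau\in T\}.
\]
These sets exist by $\Delta^0_1$ comprehension. Indeed, we can decide whether a given rational has the form $q(F)$ and, if so, find $F$. The empty set is $A_i(\tau)$ for $\tau=(0)$. If a nonempty $F$ equals $A_i(\tau)$ for some $\tau\in T$, then it does so for an initial segment of $\tau$ with last entry $\max F+1$, and there are only finitely many such sequences to check.

The sets $X_0$ and $\{\frac43-x:x\in X_1\}$ are disjoint because $\frac43$ is not a dyadic rational. If $\tau\in T$ has last entry $t$, then $A_0(\tau)$ and $A_1(\tau)$ partition $[0,t)$, so
\[
\tfrac43-q(A_1(\tau))-q(A_0(\tau))=\tfrac43\cdot4^{-t}.
\]
As $T$ is infinite, the two sets are not at positive distance. Reflection preserves compactness, so $X_i$ is not compact for some $i<2$.

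Fix an enumerated family of rational open intervals that covers $X_i$ and has no finite subcover. For $x\in X_i$, let $C(x)$ be the first of these intervals that contains $x$. Let
\[
Q_n=X_i\cap\{q(F):F\subseteq[0,n)\},
\]
and let $g(n)$ be least such that $(x-4^{-g(n)},x+4^{-g(n)})\subseteq C(x)$ for all $x\in Q_n$. We show that $g$ is an alternating bound for $T$.

Given $n$, choose $\tau=(t_0,\dots,t_l)\in T$ such that $y=q(A_i(\tau))$ lies in no $C(x)$ with $x\in Q_n$. Then $y\notin Q_n$, so $t_l>n$. Consider a $j<l$ with $j\equiv1-i$ and $t_j\leq n$, and let $x=q(A_i(t_0,\dots,t_j))$. Then $x\in Q_{t_j}\subseteq Q_n$ and $x\leq y$. Since $y\notin C(x)$ and $A_i(\tau)$ is disjoint from $[t_j,t_{j+1})$, we have
\[
4^{-g(t_j)}\leq y-x<\tfrac43\cdot4^{-t_{j+1}}.
\]
Hence $t_{j+1}\leq g(t_j)$. The shortest initial segment of $\tau$ whose last entry exceeds $n$ is therefore $(g,1-i)$-bounded. As $n$ was arbitrary, $T$ has infinitely many $(g,1-i)$-bounded members.
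\end{proof}

The next two reversals use spaces built from a coloring.

\begin{Definition}[$\rca$]
Let $c\colon[\Nb]^2\to r$ and $i<r$. For $m\in\Nb$ and finite $F\subseteq\Nb$, let
\[
B_{i,m}=[0,m]\cup\{n>m:c(m,n)\neq i\}\quad\text{and}\quad B_{i,F}=\bigcap_{m\in F}B_{i,m},
\]
with $B_{i,\emptyset}=\Nb$. The space $X^c_i$ has underlying set $\Nb$, basic open sets $B_{i,F}$, and $k(x,F,F')=F\cup F'$.
\end{Definition}

\begin{Lemma}[$\rca$]\label{lem-coloring}
For every $c\colon[\Nb]^2\to r$, the product $\prod_{i<r}X^c_i$ is not compact.
\end{Lemma}

\begin{proof}
The box $\prod_{i<r}B_{i,m}$ contains every point whose coordinates are at most $m$, so these boxes form a cover. For $n>m$, this box misses $(n,\dots,n)$, as coordinate $c(m,n)$ shows.
\end{proof}

\begin{Theorem}[$\rca$]\label{thm-SADS}
$\tyc$ implies $\sads$, and hence $\bsig2$.
\end{Theorem}

\begin{proof}
Let $<_L$ be a linear order on $\Nb$ in which each element has finitely many predecessors or finitely many successors. Let $c(m,n)=0$ if $m<_Ln$, and let $c(m,n)=1$ otherwise. By $\tyc$ and Lemma~\ref{lem-coloring}, one of $X^c_0$ and $X^c_1$ is not compact. Reversing the order exchanges the two spaces, so assume that it is $X^c_0$. Note that
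\[
B_{0,m}=[0,m]\cup\{n:n\leq_Lm\}.
\]

Let $(B_{0,F_e})_{e\in\Nb}$ be a cover with no finite subcover. No member of the cover is cofinite, so each $F_e$ is nonempty. Let $a_e$ be its $<_L$-least element. Since $B_{0,F_e}$ contains every $n\leq_La_e$, the element $a_e$ has infinitely many successors and therefore finitely many predecessors.

Suppose that there is an $<_L$-greatest element $a$ among the $a_e$, and choose $b$ with $\{n:n\leq_La\}\subseteq[0,b]$. Then $B_{0,F_e}\subseteq B_{0,a_e}\subseteq[0,b]$ for every $e$, which is impossible for a cover. So there is no greatest element, and successive searches among the $a_e$ produce an infinite ascending sequence. The last assertion follows from Theorem~\ref{thm-known}(i).
\end{proof}

Cholak, Jockusch, and Slaman~\cite{CJS} derived $\bsig3$ from Ramsey's theorem for stable colorings with arbitrarily many colors, using a coloring in which each color is the limit color only finitely often. We show that the spaces built from such a coloring are all compact.

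\begin{Theorem}[$\rca$]\label{thm-BS3}
$\tyc_{<\infty}$ implies $\bsig3$.
\end{Theorem}

\begin{proof}
We may use $\bsig2$ by Theorem~\ref{thm-SADS}. Suppose that bounding fails for a $\Pi^0_2$ formula. Then there are a number $r$ and a bounded formula $\theta$ such that
\[
(\forall i<r)\exists x\forall y\exists z\,\theta(i,x,y,z)
\quad\text{and}\quad
\forall m(\exists i<r)(\forall x\leq m)\exists y\forall z\,\neg\theta(i,x,y,z).
\]
Let $\psi(m,\la i,w\ra,n)$ be the formula
\[
i<r\ \wedge\ (\forall x\leq m)(\exists y\leq w)(\forall z\leq n)\neg\theta(i,x,y,z).
\]
Let $c(m,n)$ be the first component of the least $p\leq n$ with $\psi(m,p,n)$, or $0$ if there is no such $p$.

Fix $m$. By $\bsig2$, some $p$ satisfies $\forall n\,\psi(m,p,n)$, and by the $\Pi^0_1$ least number principle there is a least such $p$. Denote its first component by $\ell(m)$; we do not claim that $\ell$ exists as a function. Once $\psi(m,p',n)$ fails, it fails for all larger $n$. So $\bsig1$ shows that $c(m,n)=\ell(m)$ for all sufficiently large $n$. It also shows that
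\begin{equation}\label{eq-limit}
(\forall x\leq m)\exists y\forall z\,\neg\theta(\ell(m),x,y,z).
\end{equation}
By $\bsig2$, the limits are reached by a common stage for all $m$ in any given finite set.

Now fix $i<r$, and choose $x$ with $\forall y\exists z\,\theta(i,x,y,z)$. By~\eqref{eq-limit}, $\ell(m)\neq i$ for all $m\geq x$. Choose $n>x$ such that $c(m,n)=\ell(m)$ for all $m<x$. Let $B_{i,F}$ be any basic neighborhood of $n$. If $m\in F$ and $m<x$, then $\ell(m)=c(m,n)\neq i$. Thus $\ell(m)\neq i$ for all $m\in F$, and so $B_{i,F}$ is cofinite. Every cover of $X^c_i$ therefore has a cofinite member, and $X^c_i$ is compact. This holds for all $i<r$, so Lemma~\ref{lem-coloring} contradicts $\tyc_{<\infty}$.
\end{proof}

\section{The separations}\label{sec-separations}

We now work in the standard natural numbers. The $\omega$-models of $\rca$ are the Turing ideals, and we construct one that satisfies $\cac$ but not $\alt$, and another that satisfies $\cac$ and $\alt$ but not $\dnr$. Let $K$ denote the halting set.

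\begin{Definition}
A set $Z$ is \emph{tame} if $Z$ does not compute $K$ and $Z\oplus K$ computes no function that is DNC relative to $K$.
\end{Definition}

Computable sets are tame, and so is every set computable from a tame set.

\subsection{A tree with no tame alternating bound}

We use Dekker's true stages~\cite{Dek}, with stagewise approximations as in \cite[Section 4]{FHMSV}. Fix a computable injection $f$ with range $K$ and $f(0)=\min K$. Let
\[
K_s=\{f(u):u\leq s\}\quad\text{and}\quad R_s=\{n\leq s:\forall u\,(n<u\leq s\to f(n)<f(u))\}.
\]
A stage $n$ is \emph{true} if $n\in R_s$ for all $s\geq n$. Let $0=s_0<s_1<\cdots$ list the true stages. We need three facts.
\begin{enumerate}[(T1)]
\item We have $0,s\in R_s$, and if $n\in R_s$, then $R_n=R_s\cap[0,n]$.
\item For each $n$, only finitely many $s>n$ satisfy $R_s=R_n\cup\{s\}$.
\item If $s\geq s_j$, then $K_s\restriction j=K\restriction j$.
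\end{enumerate}
The first is immediate from the definition. For the second, the place where $f$ takes its minimum on $(n,s]$ belongs to $R_s$, so it must be $s$. The values $f(s)$ at these stages $s$ therefore decrease. The third holds because $f(u)>f(s_j)\geq j$ for all $u>s_j$.

\begin{Theorem}\label{thm-hard}
There is a computable infinite finitely branching tree with no tame alternating bound.
\end{Theorem}

\begin{proof}
Let $D_x$ be the finite set with canonical index $x$. Let $\mathcal P$ be the class of all $P\in2^\Nb$ such that, whenever $\Phi^K_e(e)=x$ and $|D_x|\geq e+3$, the function $P$ is not constant on $D_x$. The complement of $\mathcal P$ has measure at most $\sum_e2^{-e-2}=\frac12$, so $\mathcal P$ is nonempty. If some $P\in\mathcal P$ is constant on an infinite set $H$, then $H$ computes a function that is DNC relative to $K$, namely the function sending $e$ to the canonical index of the set of the first $e+3$ elements of $H$. (Compare Flood's proof that his Ramsey-type K\"onig's lemma implies $\dnr$~\cite{Flo}.)

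Suppose that $R_s=\{r_0<\dots<r_l\}$ and $\rho\in2^l$. Call $(s,\rho)$ \emph{admissible} if there are no $e<j\leq l$ such that $\Phi_e^{K_{r_j}\restriction j}(e)$ halts within $j$ steps with an output $x$ for which $D_x\subseteq[0,j)$, $|D_x|\geq e+3$, and $\rho$ is constant on $D_x$. This is a computable condition. For admissible $(s,\rho)$, define the increasing sequence $\tau(s,\rho)=(t_0,\dots,t_{2l})$ by
\[
t_{2j}=3r_j\quad\text{and}\quad
t_{2j+1}=\begin{cases}3r_{j+1}-1&\text{if }\rho(j)=0,\\ 3r_j+1&\text{if }\rho(j)=1.\end{cases}
\]
By (T1), each $(r_j,\rho\restriction j)$ is also admissible, and $\tau(r_j,\rho\restriction j)=(t_0,\dots,t_{2j})$.

Let $T$ consist of the nonempty initial segments of the sequences $\tau(s,\rho)^\frown(3s+1)$ with $(s,\rho)$ admissible. A sequence with last entry $3s-1$, $3s$, or $3s+1$ belongs to $T$ if and only if this is witnessed by an admissible pair with first component $s$. Hence $T$ is computable. It is finitely branching by (T2).

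An infinite path $(t_j)_{j\in\Nb}$ through $T$ determines a sequence $r_0<r_1<\cdots$ with $R_{r_l}=\{r_0,\dots,r_l\}$ for all $l$, and a $P\in2^\Nb$ such that every $(r_l,P\restriction l)$ is admissible. The first condition says that $r_l=s_l$ for all $l$. By (T3), the second then says that $P\in\mathcal P$. Conversely, each member of $\mathcal P$ gives a path. In particular, $T$ is infinite.

Suppose that infinitely many members of $T$ are $(g,i)$-bounded. They form a subtree, so K\"onig's lemma gives an infinite path all of whose initial segments are $(g,i)$-bounded. Let $P\in\mathcal P$ correspond to this path, and let $h(s)=\max\{g(n):n\leq3s+1\}$. If $P(j)=i=0$, then $3s_{j+1}-1\leq g(3s_j)$. If $P(j)=i=1$, then $3s_{j+1}\leq g(3s_j+1)$. In both cases $s_{j+1}\leq h(s_j)$. Thus $P$ has the constant value $1-i$ on
\[
H=\{j:s_{j+1}>h(s_j)\},
\]
and $H\leT g\oplus K$.

If $H$ is infinite, then $g\oplus K$ computes a function that is DNC relative to $K$. If $H$ is finite, then after adding a constant to $h$ we have $s_{j+1}\leq h(s_j)$ for all $j$. Since $h$ is nondecreasing, its iterates satisfy $h^j(0)\geq s_j$, so $g$ computes $K$ by (T3). In neither case is $g$ tame.
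\end{proof}

\subsection{Building weak solutions}

Fix a set $Z$. We build sets $G$ that satisfy requirements of the following kinds.
\begin{align*}
\mathcal C_e&:\ \Phi_e^{Z\oplus G}\text{ is not the characteristic function of }K.\\
\mathcal D_e&:\ \Phi_e^{Z\oplus G}\text{ is not a total DNC function.}\\
\mathcal D^K_e&:\ \Phi_e^{Z\oplus K\oplus G}\text{ is not a total function that is DNC relative to }K.
\end{align*}
Each of them concerns a functional $\Psi$, with auxiliary oracle $Z$ or $Z\oplus K$, and asks for an $x$ such that $\Psi^G(x)$ is undefined or not \emph{correct}. In the three cases, a value $v$ is correct at $x$ if $v=K(x)$, if $v\neq\Phi_x(x)$, and if $v\neq\Phi^K_x(x)$, respectively. An inequality counts as true when its right side is undefined.

For $A\subseteq\Nb$, an \emph{$A$-string} is a $\sigma\in2^{<\Nb}$ with $\sigma^{-1}(1)\subseteq A$. For binary strings $\sigma\preceq\tau$, let $\tau-\sigma=\{m\geq|\sigma|:\tau(m)=1\}$. An $A$-string \emph{settles} a requirement if every $G\subseteq A$ extending it satisfies the requirement. It is \emph{stuck} for the requirement if no $A$-string extending it settles the requirement. A stuck $A$-string $\sigma$ has the following properties.
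\begin{enumerate}[(S1)]
\item If $\tau\succeq\sigma$ is an $A$-string and $\Psi^\tau(x)$ is defined, then its value is correct.
\item For all $x$ and $n$, there is an $A$-string $\tau\succeq\sigma$ such that $\tau-\sigma\subseteq[n,\infty)$ and $\Psi^\tau(x)$ is defined.
\end{enumerate}
Indeed, a counterexample $\tau$ to (S1) would settle the requirement, and so would $\sigma^\frown0^n$ if (S2) failed. If $A$ is infinite and no $A$-string is stuck for any requirement on a countable list, then a finite extension construction gives an infinite $G\subseteq A$ satisfying the whole list.

\begin{Definition}
A set $A$ is \emph{$Z$-rich} if, for every $Z$-computable sequence $(E_n)_{n\in\Nb}$ of finite sets $E_n\subseteq[n,\infty)$ given by canonical indices, some $E_n$ is a subset of $A$.
\end{Definition}

Rich sets are infinite. A coinfinite set is $Z$-rich exactly when its complement is hyperimmune relative to $Z$. Finite extension arguments inside such sets are familiar; see for example \cite{HJKLS}.

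\begin{Lemma}\label{lem-stuck}\leavevmode
\begin{enumerate}[(i)]
\item If $Z$ does not compute $K$ and $A$ is $Z$-computable or $Z$-rich, then no $A$-string is stuck for any $\mathcal C_e$.
\item If $Z$ computes no DNC function and $A$ is $Z$-computable or $Z$-rich, then no $A$-string is stuck for any $\mathcal D_e$.
\item If $Z\oplus K$ computes no function that is DNC relative to $K$ and $A$ is c.e.\ in $Z\oplus K$, then no $A$-string is stuck for any $\mathcal D^K_e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\sigma$ is stuck. If $A$ is c.e.\ in the auxiliary oracle, then on input $x$ that oracle can search for an $A$-string $\tau\succeq\sigma$ with $\Psi^\tau(x)$ defined. By (S1) and (S2), it thereby computes a total function all of whose values are correct. This proves (iii), and it proves (i) and (ii) for $Z$-computable $A$. Now let $A$ be $Z$-rich.

For (i), suppose first that for some $n$, no two strings extending $\sigma^\frown0^n$ give different values of $\Psi$ at the same input. By (S1) and (S2), $Z$ then computes $K(x)$ by searching for any such string that gives a value at $x$. This is impossible. So for each $n$ we can $Z$-computably find $\tau_n,\tau'_n\succeq\sigma^\frown0^n$ that give different values at some input. Richness, applied to $E_n=(\tau_n-\sigma)\cup(\tau'_n-\sigma)$, gives an $n$ for which both are $A$-strings. This contradicts (S1).

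For (ii), by (S2) we can $Z$-computably find, for each $x$, a string $\tau_x\succeq\sigma^\frown0^x$ such that $v(x)=\Psi^{\tau_x}(x)$ is defined. The set $\{x:v(x)=\Phi_x(x)\}$ is c.e.\ in $Z$. It is infinite because no finite modification of $v$ is DNC. Let $E_n=\tau_x-\sigma$ for the first $x\geq n$ enumerated into this set. By richness, one of these $\tau_x$ is an $A$-string, again contradicting (S1).
\end{proof}

\begin{Lemma}\label{lem-ALTweak}
Suppose that $Z$ computes no DNC function. Then every infinite $Z$-computable tree $T$ has an alternating bound $g$ such that $Z\oplus g$ computes no DNC function.
\end{Lemma}

\begin{proof}
If some $(t_0,\dots,t_l)\in T$ has infinitely many immediate successors, then they are all $(g,i)$-bounded, where $g$ has the constant value $t_l$ and $i\not\equiv l$. Otherwise $T$ has an infinite path $(t_j)_{j\in\Nb}$. We may assume that no $Z$-computable $g$ satisfies $t_{j+1}\leq g(t_j)$ for all even $j$.

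Let $A$ be the union of the intervals $[t_j,t_{j+1})$ with $j$ even. Then $A$ is $Z$-rich. For given $(E_n)_{n\in\Nb}$, the assumption applied to $g(n)=\max(E_n\cup\{n\})$ yields an even $j$ with $E_{t_j}\subseteq[t_j,t_{j+1})$. By Lemma~\ref{lem-stuck}(ii), there is an infinite $G\subseteq A$ such that $Z\oplus G$ computes no DNC function. Let $g(n)$ be the least element of $G\cap[n,\infty)$. Then $t_{j+1}\leq g(t_j)$ for all odd $j$.
\end{proof}

We turn to $\cac$. Hirschfeldt and Shore~\cite{HS} proved that $\cac$ does not imply $\dnr$. The second assertion of the next lemma is a form of their result, and the first is the one that needs a new argument. Claim~\ref{claim-pair} uses the method of split pairs from~\cite{LST} and~\cite{Pat}.

\begin{Lemma}\label{lem-CACweak}
Let $\leq_P$ be a $Z$-computable partial order on $\Nb$. If $Z$ is tame, then there is an infinite chain or antichain $G$ such that $Z\oplus G$ is tame. The same holds with ``computes no DNC function'' in place of ``is tame.''
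\end{Lemma}

\begin{proof}
We prove the assertion about tame sets and indicate the changes for the other at the end. It suffices to treat $Z$-computable transitive relations $\lhd$ such that $m\lhd n$ implies $m<n$. Indeed, we apply this case first to the relation $m<n\wedge m<_Pn$. If that yields an antichain, we apply it again, on the antichain, to the relation $m<n\wedge n<_Pm$.

Call $m$ \emph{small} if $m\lhd n$ for almost all $n$, and \emph{isolated} if $m\lhd n$ for only finitely many $n$. We first arrange that every number is small or isolated, by the usual construction of a cohesive set. We maintain an infinite $Z$-computable set $A$ and an $A$-string $\sigma$, starting with $\Nb$ and the empty string. At step $e$, extend $\sigma$ to an $A$-string that has a new $1$ and settles $\mathcal C_e$ and $\mathcal D^K_e$, using Lemma~\ref{lem-stuck}. Then shrink $A\cap[|\sigma|,\infty)$ to an infinite $Z$-computable set on which the truth value of $e\lhd n$ is constant. The limit of the strings is an infinite set $C$ such that $Z\oplus C$ is tame. Replace $Z$ by $Z\oplus C$, restrict $\lhd$ to $C$, and identify $C$ with $\Nb$ in increasing order.

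Now $\Nb$ is partitioned into the set $S_0$ of small numbers and the set $S_1$ of isolated numbers. By transitivity,
\begin{equation}\label{eq-down}
\text{if $m\lhd n$ and $n\in S_0$, then $m\in S_0$.}
\end{equation}
Together with $Z$, any infinite subset of $S_0$ computes an infinite chain, and any infinite subset of $S_1$ computes an infinite antichain, by a greedy search. So we seek an infinite subset $G$ of $S_0$ or of $S_1$ that satisfies all $\mathcal C_e$ and $\mathcal D^K_e$. We may assume that neither $S_0$ nor $S_1$ has an infinite $Z$-computable subset. In particular, both are infinite. For finite sets $E$ and $F$, write $E\lhd F$ if $m\lhd n$ for all $m\in E$ and $n\in F$.

\begin{NClaim}\label{claim-rich}
$S_1$ is $Z$-rich.
\end{NClaim}

\begin{proof}[Proof of claim]
Otherwise there is a $Z$-computable sequence of finite sets $E_n\subseteq[n,\infty)$, each of which meets $S_0$. By~\eqref{eq-down} and the definition of smallness, $S_0=\{m:\exists n\,(\{m\}\lhd E_n)\}$. So $S_0$ is c.e.\ in $Z$ and has an infinite $Z$-computable subset, a contradiction.
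\end{proof}

\begin{NClaim}\label{claim-pair}
There is a $d<2$ such that no $S_d$-string is stuck for any $\mathcal D^K_e$.
\end{NClaim}

\begin{proof}[Proof of claim]
Suppose that, for each $d<2$, the $S_d$-string $\sigma_d$ is stuck for such a requirement, with functional $\Psi_d$. Let $p_0$ and $p_1$ be computable functions such that $\Phi^K_x(x)=\la u_0,u_1\ra$ implies $\Phi^K_{p_d(x)}(p_d(x))=u_d$ for both $d$. Given $x$, use $Z\oplus K$ to search for strings $\tau_0\succeq\sigma_0$ and $\tau_1\succeq\sigma_1$ such that both values $v_d=\Psi_d^{\tau_d}(p_d(x))$ are defined and
\[
(\tau_0-\sigma_0)\lhd(\tau_1-\sigma_1).
\]
The search terminates. By (S2) we may take $\tau_0$ to be an $S_0$-string, in which case $(\tau_0-\sigma_0)\lhd\{n\}$ for all large $n$, and then (S2) provides $\tau_1$.

For the pair that the search finds, either $\tau_1$ is an $S_1$-string, or $\tau_1-\sigma_1$ has a small element and $\tau_0$ is an $S_0$-string by~\eqref{eq-down}. By (S1), one of the values $v_d$ is correct at $p_d(x)$, and therefore $\la v_0,v_1\ra\neq\Phi^K_x(x)$. Thus $Z\oplus K$ computes a function that is DNC relative to $K$, a contradiction.
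\end{proof}

By Claim~\ref{claim-rich} and Lemma~\ref{lem-stuck}(i), no $S_1$-string is stuck for any $\mathcal C_e$. If the same is true of the $S_0$-strings, then we obtain $G$ inside the set $S_d$ given by Claim~\ref{claim-pair}. The next claim handles the remaining case.

\begin{NClaim}\label{claim-J}
If some $S_0$-string is stuck for some $\mathcal C_e$, then $S_1$ has a $Z$-rich subset $J$ that is c.e.\ in $Z\oplus K$.
\end{NClaim}

\begin{proof}[Proof of claim]
Let $\sigma$ be the string and $\Psi$ the functional. Let $J$ be the set of all $y$ for which there are $\tau\succeq\sigma$ and $x$ such that $(\tau-\sigma)\lhd\{y\}$ and $\Psi^\tau(x)$ is defined and differs from $K(x)$. This set is c.e.\ in $Z\oplus K$. If such a $y$ were small, then $\tau$ would be an $S_0$-string by~\eqref{eq-down}, contradicting (S1). So $J\subseteq S_1$.

Let $(E_n)_{n\in\Nb}$ be a $Z$-computable sequence of finite sets with $E_n\subseteq[n,\infty)$. Given $x$, search for $\tau\succeq\sigma$ and $n$ such that $\Psi^\tau(x)$ is defined and $(\tau-\sigma)\lhd E_n$, and output $\Psi^\tau(x)$. The search terminates because, by (S2), we may take $\tau$ to be an $S_0$-string and $n$ to be large. The resulting total function is $Z$-computable, so it differs from $K$ at some $x$. The $n$ found for this $x$ satisfies $E_n\subseteq J$.
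\end{proof}

In this case, by Lemma~\ref{lem-stuck}(i) and (iii), no $J$-string is stuck for any $\mathcal C_e$ or $\mathcal D^K_e$, and we obtain $G$ inside $J$.

For the second assertion, the only requirements are the $\mathcal D_e$. Use Lemma~\ref{lem-stuck}(ii) in the construction of $C$, and then use Claim~\ref{claim-pair}, whose proof is unchanged when $K$ is replaced by $\emptyset$.
\end{proof}

\subsection{The models}

\begin{Theorem}\label{thm-models}\leavevmode
\begin{enumerate}[(i)]
\item There is an $\omega$-model of $\rca+\cac$ in which $\tyc$ fails.
\item There is an $\omega$-model of $\rca+\cac+\tyc_{<\infty}$ in which $\dnr$ fails.
\end{enumerate}
\end{Theorem}

\begin{proof}
First observe, in $\rca$, that disjoint sets $X,Y\subseteq\Qb$ with compact product are at positive distance. The products of two rational intervals with disjoint closures cover $X\times Y$, and a finite subcover gives a lower bound on $|x-y|$. So $\tyc$ implies $\alt$ by Theorem~\ref{thm-DistToALT}.

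For (i), start with $Z_0=\emptyset$ and iterate Lemma~\ref{lem-CACweak}. This gives tame sets $Z_0\leT Z_1\leT\cdots$ such that every infinite partial order computable from one of them has an infinite chain or antichain computable from a later one. The Turing ideal that they generate satisfies $\cac$. It contains the tree of Theorem~\ref{thm-hard} and no alternating bound for that tree. So $\alt$ fails in it, and hence so does $\tyc$.

For (ii), interleave Lemma~\ref{lem-ALTweak} with the second assertion of Lemma~\ref{lem-CACweak} in the same way. The resulting ideal satisfies $\cac$ and $\alt$ and contains no DNC function. It satisfies $\tyc$ by Theorem~\ref{thm-ALTtoTYC}. Since it is an $\omega$-model, external induction on the number of factors shows that it satisfies $\tyc_{<\infty}$.
\end{proof}

\begin{Theorem}\label{thm-main}
The following are equivalent over $\rca$.
\begin{enumerate}[(i)]
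\item $\tyc$.
\item If $X,Y\subseteq\Qb$ are compact, then $X\times Y$ is compact.
\item If $X,Y\subseteq\Qb$ are compact and disjoint, then they are at positive distance.
\item $\alt$.
\end{enumerate}
Over $\rca$, these statements are strictly weaker than $\rt^2_2$, strictly stronger than $\sads$, incomparable with $\wkl$, and not implied by $\cac$. Moreover, $\rca+\tyc_{<\infty}$ and $\rca+\bsig3$ prove the same $\Pi^1_1$ sentences.
\end{Theorem}

\begin{proof}
Item (ii) is a special case of (i), and it implies (iii) by the first paragraph of the previous proof. Theorem~\ref{thm-DistToALT} leads from (iii) to (iv), and Theorem~\ref{thm-ALTtoTYC} from (iv) to (i).

Theorems~\ref{thm-RT} and~\ref{thm-SADS} give $\rt^2_2\to\tyc\to\sads$. By Theorem~\ref{thm-models}(i), $\tyc$ does not follow from $\cac$, and hence not from $\sads$. By Theorem~\ref{thm-models}(ii) and Theorem~\ref{thm-known}(ii), it implies neither $\rt^2_2$ nor $\wkl$. It is not provable in $\wkl$ by Theorem~\ref{thm-SADS} and Theorem~\ref{thm-known}(iii).

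Finally, Theorems~\ref{thm-RT} and~\ref{thm-BS3} give $\rt^2_{<\infty}\to\tyc_{<\infty}\to\bsig3$, so the last assertion follows from Theorem~\ref{thm-known}(iv).
\end{proof}

Since $\rca+\rt^2_2$ does not prove $\bsig3$~\cite{CJS}, the customary induction from two factors to finitely many cannot be carried out in $\rca$: the principle $\tyc_{<\infty}$ is strictly stronger than $\tyc$.

Some comparisons are not decided by our results. We do not know whether $\tyc$ implies $\ads$ or $\cac$, or whether it follows from $\srt^2_2$. Our separation of $\tyc$ from $\rt^2_2$ passes through $\dnr$, so it also leaves open whether $\wkl+\tyc$ proves $\rt^2_2$.

\end{document}
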